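# Forcing, Constant Domains, and Relevant Calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Routley and Meyer interpreted quantified relevant logic in ternary frames with a constant domain. Fine showed that the standard calculus RQ is incomplete for this semantics, which left the problem of axiomatizing it. We prove that no finite set of axiom schemata and truth-preserving rules does so. This remains true when the quantifiers of the schemata stand for blocks of arbitrary length and infinitely many further schemata of bounded arity are added. The result covers the frames for TW, T, E, RW, R and KR. A change of signature removes the obstacle: RQ becomes complete once it is extended by two hidden unary predicates, two axiom schemata and one rule. The proofs are phrased in terms of forcing in which every condition has its own signature. The method also shows that the modal and the intuitionistic logic of directed frames with constant domains are not finitely axiomatizable.

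**Keywords.** Forcing, relevant logic, constant domains, calculi, finite axiomatizability

## 1 Introduction

The standard semantics of relevant logics, due to Routley and Meyer [16], interprets implication by a ternary relation between worlds. Frames of this kind characterize the main propositional systems, among them T, E and R [5]. Routley and Meyer also proposed the simplest treatment of quantifiers, in which all worlds share one domain of individuals. Fine [7] proved that the usual quantified calculus RQ is incomplete for this semantics. The valid sentences are recursively enumerable, because the truth conditions are first-order. What must be added to RQ in order to derive them has, to our knowledge, remained open.

*Motivation.* Fine exhibited one missing sentence, so one might hope to repair RQ by adding that sentence and a few others. We determine whether a finite repair exists.

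1. In the original language it does not, for R or for its usual neighbours (Theorem 19).
2. For R it does, once derivations may use two auxiliary unary predicates (Theorem 23).

*Constant domains.* Earlier work restored completeness by changing the semantics. Fine's stratified models [6] use a family of frames indexed by domains. Mares and Goldblatt [14, 9] keep one domain, but restrict the admissible propositions and alter the clause for the quantifiers. Neither approach describes the logic of the original models.

The same difficulty occurs with binary frames. Quantified S4.2 with the Barcan formula is incomplete for convergent frames, and so is its intuitionistic counterpart [17, 8, 3]. Here too the axiomatization of the frame logic is an old problem; see [12]. We show that neither of these two logics is finitely axiomatizable (Theorem 21).

*Forcing.* Hashimoto, Găină and Țuțu [10] extended Robinson's forcing by giving each condition its own signature, obtained by adding finitely many constants. They need this because, in their logic, a theory may tolerate every finite set of new constants and still become inconsistent when all are added. Our lower bounds show a similar pattern. The conditions over each finite set of constants will form a frame for R, while the worlds they approximate will not. A schema of small arity can be evaluated on the conditions, so it cannot detect the difference.

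Several ingredients are borrowed. Our sentences elaborate Fine's [7], and our families of frames resemble his stratified models. The symmetry argument is that of Fraenkel's model with countably many pairs [13], and the parity coding comes from Cai, Fürer and Immerman [1]. Building frames from lists of triples, and then applying compactness, follows the theory of relation algebras [15, 11]. Finite axiomatization with auxiliary predicates goes back to Kleene and to Craig and Vaught [2]; for modal predicate logic, compare [4].

## 2 Quantified relevant logic

This section fixes the syntax and the semantics, and introduces the sentences used for the lower bound.

*Signatures.* A signature $\Sigma$ is a set of predicate letters, each with an arity $\ge 0$. We write $\Sigma[C]$ for its extension by a set $C$ of individual constants. There are no function symbols and no identity. We fix a signature $\Sigma_\omega$ with countably infinitely many letters of every arity.

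*Sentences.* Formulas are built from atoms and the truth constant $\mathbf t$ by $\wedge,\vee,\to,\neg,\forall,\exists$. Sentences are closed formulas.

A *substitution* $\sigma$ of *width* $k\ge1$ assigns to each $l$-ary letter $P$ a formula $\sigma(P)(\bar x_1,\dots,\bar x_l)$, where each $\bar x_i$ is a $k$-tuple of variables. The other free variables of these formulas are the *parameters* of $\sigma$. To obtain $\sigma(A)$, replace each variable of $A$ by its own $k$-tuple, disjoint from the parameters, each quantifier by a block of $k$ quantifiers, and each letter $P$ by $\sigma(P)$. Bound variables are renamed to avoid capture. Width 1 gives ordinary substitution.

*Models.* We use the following classes of frames.

**Definition 1 (Frames).** A *frame* is a tuple $(K,O,R,{}^*)$ with $O\subseteq K$, $R\subseteq K^3$ and ${}^*\colon K\to K$. Write $a\sqsubseteq b$ if $Roab$ for some $o\in O$. We require that $\sqsubseteq$ is a preorder, $O$ is upward closed, ${}^*$ reverses $\sqsubseteq$, and $R$ is downward closed in its first two arguments and upward closed in the third.

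- A *prefixing frame* satisfies
$$Rabc\text{ and }Rcde\ \Longrightarrow\ Rbdy\text{ and }Raye\text{ for some }y.\tag{B}$$
- An *R-frame* is a prefixing frame in which $O=\{a\mid 0\sqsubseteq a\}$ for some world $0$, and which satisfies $Raaa$, $a^{**}=a$, $Rabc\Rightarrow Rbac$ and $Rabc\Rightarrow Rac^*b^*$.
- A *symmetric frame* has $O=\{0\}$, $a^*=a$, $Raaa$, and $R0ab$ iff $a=b$, with $R$ invariant under permutations of its arguments.
- A *KR-frame* is a symmetric frame that satisfies (B).

Every KR-frame is an R-frame. The usual frame classes for TW, T, E, RW and R contain the KR-frames and consist of prefixing frames [5].

A *model* consists of a frame, a non-empty domain, an upward closed set of worlds for each letter and each tuple of individuals of the right length, and a value for each constant.

*Satisfaction relation.* At each world, $\wedge,\vee,\forall,\exists$ are read classically. The other clauses are:

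- $a\models\mathbf t$ iff $a\in O$;
- $a\models\neg A$ iff $a^*\not\models A$;
- $a\models A\to B$ iff $Rabc$ and $b\models A$ imply $c\models B$, for all $b,c$.

A formula is *true* in a model if it holds throughout $O$ under all assignments. It is *valid* on a class of frames if it is true in all models on them. We use two standard facts [5]. Truth sets are upward closed, and $A\to B$ holds throughout $O$ iff every world satisfying $A$ satisfies $B$.

Let $\mathfrak A$ have domain $D$, let $\sigma$ have width $k$, and fix values for its parameters. The *reduct* $\mathfrak A{\upharpoonright}\sigma$ has the same frame, has domain $D^k$, and interprets $P$ by the truth sets of $\sigma(P)$.

**Proposition 2 (Satisfaction condition).** At every world, and under corresponding assignments, $A$ holds in $\mathfrak A{\upharpoonright}\sigma$ iff $\sigma(A)$ holds in $\mathfrak A$.

**Example 3 (The sentences $\Phi_n$).** Let $n\ge2$. Take $n$-ary letters $E,F,G$ and nullary letters $r_0$ and $p_l,z_l,r_l$ for $1\le l\le n$. Define, downwards from $n$,
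$$\Lambda_n[A]=A,\qquad \Lambda_{l-1}[A]=p_l\to(z_l\vee\Lambda_l[A]),$$
$$\theta_n=r_n,\qquad \theta_{l-1}=r_{l-1}\vee(p_l\to\theta_l).$$
Let $\Phi_n$ be $\alpha\to(\beta\to\theta_0)$, where
$$\alpha=\bigwedge_{l=1}^n(z_l\to r_l)\ \wedge\ \forall\bar x\,\big((E\bar x\wedge F\bar x)\to r_n\big)\ \wedge\ \forall\bar x\,\big((E\bar x\to r_n)\vee(G\bar x\to r_0)\big),$$
$$\beta=\Lambda_0[\exists\bar x\,E\bar x]\ \wedge\ \forall\bar x\,\big(\Lambda_0[F\bar x]\vee G\bar x\big).$$

**Proposition 4 (Validity).** Every $\Phi_n$ is valid on all prefixing frames.

The proof applies (B) $n$ times and then picks an $n$-tuple of witnesses. These two features are responsible for the two parts of our lower bound.

## 3 Calculi

We first describe the calculi that will be shown incomplete, and then the one that will be shown complete.

### 3.1 Schematic calculi

**Definition 5 (Schemata and calculi).** A *schema* is a rule $A_1,\dots,A_r\,/\,B$ whose formulas contain no individual constants. Axioms are the case $r=0$.

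- The *arity* of a schema is the largest arity of its letters.
- It is *sound* for a class of frames if $B$ is true in every model on those frames in which all $A_i$ are true.
- Its *instances* are its images under substitutions of width 1. Its *polyadic instances* are its images under substitutions of any width.

A *calculus* is a set of schemata, some of which are marked as polyadic. Derivations consist of $\Sigma_\omega$-formulas. They may use instances of all the schemata, polyadic instances of the marked ones, generalization, renaming of bound variables, and substitution of variables for free variables. A calculus is *bounded* if its arities are bounded and only finitely many schemata are marked.

Every finite calculus is bounded. Marking accounts for schemata written with strings of quantifiers of unspecified length.

Proposition 2 has a consequence that we use repeatedly. If an image of a schema under $\sigma$ fails to preserve truth in $\mathfrak A$, then the schema itself fails to preserve truth in $\mathfrak A{\upharpoonright}\sigma$, for some values of the parameters.

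**Example 6 (RQ).** The calculus RQ has the axioms of R with $\mathbf t$, modus ponens, adjunction and generalization. Its quantifier axioms are $\forall xB\to B[\tau/x]$ for terms $\tau$, $\exists xB\leftrightarrow\neg\forall x\neg B$, and, for $x$ not free in $A$,
$$\forall x(A\to B)\to(A\to\forall xB),\qquad \forall x(A\vee B)\to(A\vee\forall xB).$$
Side conditions of this kind are expressed by arities. For example, the last axiom is the schema $\forall x(q\vee Px)\to(q\vee\forall xPx)$.

### 3.2 A calculus with hidden predicates

**Definition 7 (The calculus $\mathrm{RQ}^h$).** Extend $\Sigma_\omega$ by two new unary letters $N$ and $M$. Over this signature, $\mathrm{RQ}^h$ consists of RQ together with:

- (*Split*) $(Nx\to A)\vee(A\to Mx)$;
- (*Sep*) $(A\to B)\vee\exists x\,\big((Nx\to A)\wedge(B\to Mx)\big)$, where $x$ is not free in $A$ or $B$;
- (*Elim*) from $A\vee\exists x\,(Nx\to Mx)$ infer $A$.

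The intended reading is that $x$ names a world, $Nx$ holds at the worlds above it, and $Mx$ fails at the worlds below it. One may not substitute for $N$ and $M$, so $\mathrm{RQ}^h$ lies outside Definition 5.

**Proposition 8 (Soundness).** Every $\Sigma_\omega$-sentence derivable in $\mathrm{RQ}^h$ is valid on all R-frames.

## 4 Forcing

We need two kinds of conditions, semantic ones for incompleteness and syntactic ones for completeness. In both cases, as in [10], a condition carries finitely many constants.

A *base* is a symmetric frame or a preordered set. Over a preordered set, formulas are intuitionistic or modal, with the usual constant-domain Kripke clauses, and truth means truth at all worlds. Proposition 2 and Definition 5 apply unchanged.

Fix $n\ge2$. Let $\Gamma=(\mathbb Z/2)^\omega$, and let $\Gamma_m$ be the subgroup of sequences that vanish below $m$. Put
$$D=\omega\times\{1,\dots,n\}\times\mathbb Z/2,\qquad D_m=\{(i,\kappa,\varepsilon)\in D\mid i<m\}.$$
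Elements of $D$ also serve as constants naming themselves. A tuple $((i,1,\varepsilon_1),\dots,(i,n,\varepsilon_n))$ is a *code* of the pair $(i,\varepsilon_1+\dots+\varepsilon_n)$.

For $\gamma\in\Gamma$ and $1\le\kappa\le n$, let $\gamma^\kappa$ be the permutation of $D$ that sends $(i,\kappa,\varepsilon)$ to $(i,\kappa,\varepsilon+\gamma(i))$ and fixes the elements with a different second coordinate. It sends codes of $(i,\varepsilon)$ to codes of $(i,\varepsilon+\gamma(i))$, and non-codes to non-codes.

**Definition 9 (Forcing property).** A *forcing property* is given by a $\Sigma_\omega$-model $\mathfrak A$ with domain $D$ on a base, and an action of $\Gamma$ by automorphisms of the base, such that
$$w\models P(\bar u)\iff\gamma w\models P(\gamma^\kappa\bar u)$$
for all letters $P$ and all $w,\bar u,\gamma,\kappa$. It determines the following data.

1. A *condition* is a pair $p=(m,U)$, where $U$ is a $\Gamma_m$-orbit of worlds. We write $w\in p$ for $w\in U$.
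2. Conditions are ordered by $(m,U)\le(m',U')$ iff $m\le m'$ and $U'\subseteq U$.
3. The signature of $p=(m,U)$ is $\Delta_p=\Sigma_\omega[D_m]$.
4. The $m$-th *level* is the base formed by the conditions $(m,U)$. Its relation holds between conditions iff it holds between some of their members. In the symmetric case its zero is $(m,\{0\})$.

**Definition 10 (Forcing relation).** A condition $p$ *forces* a sentence $A$ over $\Sigma_\omega[D]$, written $p\Vdash A$, if $w\models A$ for all $w\in p$.

**Theorem 11 (Genericity).** Suppose that fewer than $n$ constants of the sentence $A$ lie outside $\Delta_p$. Then, for every $w\in p$, we have $w\models A$ iff $p\Vdash A$.

Thus the chain of conditions containing a world decides every sentence. Moreover, a condition decides sentences that go slightly beyond its own signature. This margin lets a whole schema be evaluated on one level.

**Lemma 12 (Levels).** Suppose that all levels of a forcing property $\mathfrak A$ belong to a class $\mathcal K$. If a schema of arity less than $n$ is sound for $\mathcal K$, then all its instances preserve truth in $\mathfrak A$.

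We turn to syntactic conditions. Let $C$ be a countably infinite set of constants, and let $\vdash$ denote derivability in $\mathrm{RQ}^h$ with these constants.

**Definition 13 (Syntactic forcing).** A *syntactic condition* is a triple $p=(C_p,A_p,B_p)$, where $C_p\subseteq C$ is finite, $A_p$ and $B_p$ are sentences with constants in $C_p$, $\vdash A_p\to\mathbf t$, and $\nvdash A_p\to B_p$. It *forces* $S$ if $\vdash A_p\to S$, and *rejects* $S$ if $\vdash S\to B_p$. We put $p\le q$ if $C_p\subseteq C_q$ and $q$ forces $A_p$ and rejects $B_p$.

**Lemma 14 (Existence).** Let $\varphi$ be a sentence not derivable in $\mathrm{RQ}^h$. There is a chain of syntactic conditions whose set $T$ of forced sentences has these properties:

1. $T$ contains all derivable sentences and is closed under modus ponens and adjunction;
2. if $A\vee B\in T$, then $A\in T$ or $B\in T$;
3. if $\exists xA\in T$, then some $A(c)\in T$, and if all $A(c)\in T$, then $\forall xA\in T$;
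4. neither $\varphi$ nor $\exists x(Nx\to Mx)$ belongs to $T$.

This is the familiar pair-extension argument of Belnap and Gabbay [5], carried out for $\mathrm{RQ}^h$.

## 5 Incompleteness

We construct a forcing property that refutes $\Phi_n$ although its levels are KR-frames. For $\xi\in\Gamma$, let $\bar\xi$ be the sequence that differs from $\xi$ in every place.

**Example 15 (The model $\mathfrak A_n$).** The *core worlds* are the following, for $\xi\in\Gamma$, $i\in\omega$ and $\varepsilon\in\mathbb Z/2$:
$$a_\xi,\qquad b^l_\xi\ (0\le l<n),\qquad c_l\ (0\le l\le n),\qquad e^l_\xi,\ h_l\ (1\le l\le n),\qquad y_{i,\varepsilon}.$$
The *kind* of a core world is obtained by erasing $\xi$, or $i$ and $\varepsilon$. For $1\le l\le n$, there are three ways to split the kinds $a,b^{l-1},h_l,c_l$ into two pairs:
$$\mathrm I_l:\ a\,b^{l-1}\mid h_l\,c_l,\qquad \mathrm{II}_l:\ b^{l-1}h_l\mid a\,c_l,\qquad \mathrm{III}_l:\ a\,h_l\mid b^{l-1}c_l.$$
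All these splittings except $\mathrm I_1$ are *critical*. For every set $X$ of at most two unordered pairs of kinds that is not a critical splitting, add an *auxiliary world* $f_X$. The two kinds in a pair may coincide. Finally, add a world $0$.

For $0\le j<n$, let $R_j$ consist of all permutations of the following triples.

- (T0) $(0,w,w)$ and $(w,w,w)$, for all $w$.
- (T1) $(u,v,f_X)$ for non-zero $u,v$, provided that, if both are core worlds, their pair of kinds belongs to $X$.
- (T2) $(c_{l-1},h_l,c_l)$ and $(a_\xi,h_l,e^l_\xi)$ for $1\le l\le n$, and $(b^{l-1}_\xi,h_l,b^l_\xi)$ for $1\le l<n$.
- (T3) $(b^{n-1}_\xi,h_n,y_{i,\xi(i)})$ and $(a_\xi,c_n,y_{i,\xi(i)})$.
- (T4) $(a_\xi,b^0_{\bar\xi},c_0)$.
- (T5) $(a_\xi,b^l_\eta,c_l)$ for $1\le l<n$, and $(e^l_\xi,b^{l-1}_\eta,c_l)$ for $1\le l\le n$, in both cases provided that $\eta\ne\bar\xi$ or $l\le j$.

Each $R_j$ defines a symmetric frame, and $R_0\subseteq\dots\subseteq R_{n-1}$. An element $\gamma\in\Gamma$ acts by adding $\gamma$ to the subscripts $\xi$, sending $y_{i,\varepsilon}$ to $y_{i,\varepsilon+\gamma(i)}$, and fixing all other worlds. This action preserves every $R_j$.

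The model $\mathfrak A_n$ has relation $R_0$, domain $D$, and the following valuation.

- The letter $p_l$ holds only at $h_l$, and $r_l$ fails only at $c_l$.
- The letter $z_l$ holds exactly at the worlds $f_X$ with $\{b^{l-1},h_l\}\in X$.
- If $\bar u$ is a code of $(i,\varepsilon)$, then $E\bar u$ holds only at $y_{i,\varepsilon}$, and $G\bar u$ holds exactly at the worlds $b^0_\eta$ with $\eta(i)=\varepsilon$. For other tuples, both hold nowhere.
- $F\bar u$ holds exactly where $E\bar u$ fails. All remaining letters hold nowhere.

Since $\gamma^\kappa$ sends codes of $(i,\varepsilon)$ to codes of $(i,\varepsilon+\gamma(i))$, this is a forcing property.

Starting from (T4), each application of (B) moves the opposite pair $a_\xi,b^l_{\bar\xi}$ from $l$ to $l+1$. The last application asks for a place at which $\xi$ and $\bar\xi$ agree, and fails. A condition fixes only finitely many places, so the failure is invisible on every level.

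**Lemma 16 (Approximate prefixing).**

1. Let $j<n-1$. If $R_juvx$ and $R_jxwz$, then $R_{j+1}vwx'$ and $R_{j+1}ux'z$ for some $x'$.
2. If $R_juvw$ and $m\in\omega$, then $R_0uv'w'$ for some $v'\in\Gamma_mv$ and $w'\in\Gamma_mw$.
3. Every level of $\mathfrak A_n$ is a KR-frame.
4. Satisfaction in $\mathfrak A_n$ is unchanged if $R_0$ is replaced by any $R_j$.

**Lemma 17 (Refutation).** The sentence $\Phi_n$ is not true in $\mathfrak A_n$.

Lemma 12 does not cover polyadic instances, since one variable may then stand for a whole code. For these we use the fact that (B) fails only after many steps.

**Lemma 18 (Polyadic instances).** If a schema is sound for KR-frames, then for all sufficiently large $n$ all its polyadic instances preserve truth in $\mathfrak A_n$.

**Theorem 19 (Incompleteness).** A bounded calculus that is sound for KR-frames derives only finitely many of the sentences $\Phi_n$. Consequently, if $\mathcal K$ is any class of prefixing frames containing the KR-frames, then no bounded calculus is sound and complete for the constant-domain models on $\mathcal K$.

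*Proof.* Let $n$ exceed all arities in the calculus, and be large enough for Lemma 18 to apply to each of the finitely many marked schemata. By Lemmas 12, 16(3) and 18, every permitted instance preserves truth in $\mathfrak A_n$. So do generalization and the operations on variables. Hence all derivable formulas are true in $\mathfrak A_n$, and $\Phi_n$ is not derivable, by Lemma 17. The second statement follows from Proposition 4. ∎

The sentences $\Phi_n$ contain neither $\neg$ nor $\mathbf t$, so the theorem also holds without these connectives. It also holds with fusion and Boolean negation, which are definable on symmetric frames. For binary frames a smaller construction suffices.

**Example 20 (Directed frames).** Let $\xi|i$ be $\xi$ with its first $i$ places set to $0$. Take worlds $o_\xi,u_\xi,v_\xi$ for $\xi\in\Gamma$, and $w_{i,\xi}$ for $i\in\omega$ and $\xi\in\Gamma_i$. The order is generated by
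$$o_\xi<u_\xi<w_{0,\xi},\qquad o_\xi<v_\xi<w_{0,\bar\xi},\qquad w_{i,\xi}<w_{i+1,\,\xi|(i+1)}.$$
An element $\gamma$ acts by adding $\gamma$ to $\xi$, or $\gamma|i$ in the case of $w_{i,\xi}$.

Let $H$ be an $n$-ary letter that holds everywhere of non-codes. Of a code of $(k,\varepsilon)$, it holds exactly at the $u_\xi$ with $\xi(k)=\varepsilon$, the $v_\xi$ with $\xi(k)\ne\varepsilon$, and the $w_{i,\xi}$ with $k<i$ or $\xi(k)=\varepsilon$. Let $p$ hold at the worlds $u_\xi$ and $q$ at the worlds $v_\xi$. In the intuitionistic case, both also hold at all $w_{i,\xi}$, which makes the valuation upward closed. Other letters hold nowhere. This defines a forcing property.

Recall that a preorder is *convergent* if any two successors of a world have a common successor.

**Theorem 21 (Directed frames).** Let $\mathcal K$ be a class of convergent preorders containing all directed partial orders. Neither the modal nor the intuitionistic constant-domain logic of $\mathcal K$ is axiomatized by sound unmarked schemata of bounded arity. In particular, neither is finitely axiomatizable.

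*Proof.* Consider, respectively,
$$\Diamond p\wedge\Diamond q\wedge\forall\bar x\big(\Box(p\to\Box H\bar x)\vee\Box(q\to\Box H\bar x)\big)\ \to\ \Diamond\forall\bar xH\bar x,$$
$$\neg\forall\bar xH\bar x\wedge\forall\bar x\big((p\to q\vee H\bar x)\vee(q\to p\vee H\bar x)\big)\ \to\ (p\to q)\vee(q\to p).$$
Suppose a world satisfies the antecedent of either sentence but not its consequent. Then it has two successors such that each tuple satisfies $H$ everywhere above one of them. A common successor satisfies $\forall\bar xH\bar x$, which is a contradiction. So both sentences are valid on $\mathcal K$.

In Example 20, each tuple satisfies $H$ everywhere above $u_\xi$ or everywhere above $v_\xi$, and $\forall\bar xH\bar x$ holds nowhere. Hence both sentences fail at $o_\xi$.

The levels are partial orders, because the action preserves the heights of worlds. For each $i\ge m$, the worlds $w_{i,\xi}$ form a single $\Gamma_m$-orbit. These orbits form a cofinal chain in level $m$, which is therefore directed. Now apply Lemma 12, with $n$ larger than all the arities. ∎

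## 6 Completeness

With the hidden predicates available, a single chain of syntactic conditions describes a whole model. Its worlds are named by constants.

**Lemma 22 (Generic model).** Let $T$ be as in Lemma 14. There is a model with domain $C$, on a countable R-frame, whose true sentences are exactly the members of $T$.

**Theorem 23 (Completeness).** A $\Sigma_\omega$-sentence is true in all constant-domain models on R-frames iff it is derivable in $\mathrm{RQ}^h$.

*Proof.* Derivable sentences are valid by Proposition 8. If $\varphi$ is not derivable, Lemma 14 gives a set $T$ that omits $\varphi$, and Lemma 22 gives a model in which $\varphi$ is not true. ∎

## 7 Conclusions

The constant-domain logic of R has no finite schematic axiomatization in its own language, and it has a short one with two hidden predicates. The negative result rests on a forcing property whose conditions satisfy the frame postulates over every finite set of constants. It applies uniformly from prefixing frames to KR-frames, and its bounded-arity part extends to directed Kripke frames.

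Three questions remain. Our lower bounds concern rules that preserve truth in models, and do not cover rules that are merely admissible. The completeness proof uses the laws of R and a least normal world, so weaker systems need a separate argument. Finally, we have not determined whether finitely many polyadic schemata suffice for directed frames.

## A Proofs for Section 2

*Proof of Proposition 2.* Use induction on $A$. The atomic case is the definition of the reduct. The connectives are evaluated in the same frame on both sides. A quantifier over $D^k$ amounts to $k$ quantifiers over $D$. ∎

*Proof of Proposition 4.* Suppose that $\Phi_n$ is not true in some model on a prefixing frame. Then there are worlds with $Rab_0c_0$, $a\models\alpha$, $b_0\models\beta$ and $c_0\not\models\theta_0$.

Unfolding $\theta_0$ gives worlds $h_l,c_l$ for $1\le l\le n$, with $Rc_{l-1}h_lc_l$, $h_l\models p_l$ and $c_l\not\models\theta_l$. In particular $c_l\not\models r_l$ for $0\le l\le n$. Applying (B) successively to $Rab_{l-1}c_{l-1}$ and $Rc_{l-1}h_lc_l$ gives worlds $b_l$ with
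$$Rb_{l-1}h_lb_l\quad\text{and}\quad Rab_lc_l.$$
Since $a\models z_l\to r_l$, we have $b_l\not\models z_l$. Therefore $b_0\models\Lambda_0[A]$ implies $b_n\models A$, for every $A$.

It follows that $b_n\models E\bar u$ for some $\bar u$. Then $a\not\models E\bar u\to r_n$, so $a\models G\bar u\to r_0$, and hence $b_0\not\models G\bar u$. By $\beta$, we get $b_0\models\Lambda_0[F\bar u]$, so $b_n\models E\bar u\wedge F\bar u$. Now $\alpha$ gives $c_n\models r_n$, a contradiction. ∎

## B Proofs for Section 3

*Proof of Proposition 8.* Take a $\Sigma_\omega$-model on an R-frame with worlds $K$ and domain $I$. Replace the domain by $I\times K$, letting the letters of $\Sigma_\omega$ depend only on first coordinates. This does not change the truth sets of $\Sigma_\omega$-sentences. Interpret $N$ and $M$ at the individual $(d,w)$ by the upward closed sets
$$N_w=\{v\mid w\sqsubseteq v\},\qquad M_w=\{v\mid v\not\sqsubseteq w\}.$$
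For an upward closed set $Y$, we have $w\in Y$ iff $N_w\subseteq Y$, and $w\notin Y$ iff $Y\subseteq M_w$.

An implication holds at $0$ iff the corresponding inclusion of truth sets holds. Thus (*Split*) is true. So is (*Sep*): if the inclusion of $A$ in $B$ fails at $w$, any $(d,w)$ is a witness. Since $w\in N_w\setminus M_w$, the sentence $\exists x(Nx\to Mx)$ fails at $0$, so (*Elim*) preserves truth. The axioms and rules of RQ are sound for R-frames [16]. Hence every derivable sentence is true in this model. ∎

## C Proofs for Section 4

*Proof of Theorem 11.* The equivalence in Definition 9 extends to all formulas by induction, because $\gamma$ is an automorphism of the base and $\gamma^\kappa$ permutes $D$.

Let $p=(m,U)$. Fewer than $n$ constants of $A$ lie outside $D_m$, so some $\kappa$ is not the second coordinate of any of them. For $\gamma\in\Gamma_m$, the permutation $\gamma^\kappa$ then fixes every constant of $A$. Hence $w\models A$ iff $\gamma w\models A$, and $A$ has the same value throughout $U$. ∎

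*Proof of Lemma 12.* Let $\sigma$ have width 1, and replace its parameters by constants from $D$. The schema has finitely many letters, so all the constants involved lie in some $D_m$. For each letter $P$ of the schema and each tuple $\bar u$, fewer than $n$ constants of $\sigma(P)(\bar u)$ lie outside $D_m$.

Define a model $\mathfrak B$ on level $m$, with domain $D$, by letting $P(\bar u)$ hold at $p$ iff $p\Vdash\sigma(P)(\bar u)$. We claim that, whenever $w\in p$, the same formulas hold at $p$ in $\mathfrak B$ and at $w$ in $\mathfrak A{\upharpoonright}\sigma$, under every assignment.

For atoms this is Theorem 11. That theorem also shows that the valuation of $\mathfrak B$ is upward closed when that of $\mathfrak A$ is. Quantifiers, $\mathbf t$, and connectives evaluated at a single world cause no difficulty.

For relevant implication, every triple $Rwuv$ projects to a triple of the level. Conversely, suppose $Rpqr$ is witnessed by $Rw'u'v'$, and let $w\in p$. Choose $\gamma\in\Gamma_m$ with $\gamma w'=w$. Then $R\,w\,(\gamma u')\,(\gamma v')$, with $\gamma u'\in q$ and $\gamma v'\in r$. This proves the inductive step. The same argument with pairs treats the modal and intuitionistic connectives.

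The schema preserves truth in $\mathfrak B$, whose base is in $\mathcal K$. By the claim it does so in $\mathfrak A{\upharpoonright}\sigma$. As the parameters were arbitrary, the instance preserves truth in $\mathfrak A$. ∎

*Proof of Lemma 14.* Replacing a constant by a fresh variable turns derivations into derivations. In particular, adding constants does not make $\varphi$ derivable. By (*Elim*), there is a condition $p_0$ with
$$A_{p_0}=\mathbf t,\qquad B_{p_0}=\varphi\vee\exists x(Nx\to Mx).$$

Enumerate the sentences with constants in $C$. Given a condition with sentences $(A,B)$ and the next sentence $S$, first add the constants of $S$. One of $(A\wedge S,B)$ and $(A,B\vee S)$ gives a condition, since otherwise distribution yields $\vdash A\to B$. Choose one that does, and call it $(A',B')$. In two cases we also add a new constant $c$.

- Suppose $S=\exists xS'$ was added on the left. Pass to $(A'\wedge S'(c),B')$. If this were not a condition, generalization would give $\vdash\exists x(A'\wedge S')\to B'$. But $\vdash A'\to\exists x(A'\wedge S')$, by the contrapositive of the last axiom in Example 6.
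- Suppose $S=\forall xS'$ was added on the right. Pass to $(A',B'\vee S'(c))$. If this were not a condition, we would get $\vdash A'\to\forall x(B'\vee S')$, and the same axiom would give $\vdash A'\to B'$.

Along the resulting chain, every sentence is forced or rejected, and none is both. Properties 2–4 follow. For property 1, use that $\vdash S$ implies $\vdash\mathbf t\to S$, and that $(S\wedge(S\to S'))\to S'$ is a theorem of R. ∎

## D Proofs for Section 5

*Proof of Lemma 16.* (1) Suppose one of $u,v,w,z$ is $0$. According as it is $u$, $v$, $w$ or $z$, take $x'$ to be $z$, $w$, $v$ or $u$. The two required triples follow from the hypotheses, (T0) and symmetry.

Now let all four be non-zero. Say that a world *completes* a splitting $uv\mid wz$ in $R_j$ if it forms an $R_j$-triple with each of the two pairs. We are given a completion of $uv\mid wz$ in $R_j$, and we need one of $vw\mid uz$ in $R_{j+1}$.

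Let $X$ consist of the pairs of kinds of those among $\{v,w\}$ and $\{u,z\}$ that contain only core worlds. If $X$ is not critical, take $x'=f_X$. Otherwise the four worlds are $a_\xi,b^{l-1}_\eta,h_l,c_l$, in some order. Neither $0$ nor an auxiliary world completes a critical splitting. Inspection of (T2)–(T5) gives the following table, for $j'<n$.

| Splitting | Only candidates | Has a completion in $R_{j'}$ iff |
|---|---|---|
| $\mathrm I_l$, $l\ge2$ | $c_{l-1}$ | $\eta\ne\bar\xi$ or $l-1\le j'$ |
| $\mathrm{II}_l$, $l<n$ | $b^l_\eta$ | $\eta\ne\bar\xi$ or $l\le j'$ |
| $\mathrm{II}_n$ | $y_{i,\eta(i)}$ | $\eta\ne\bar\xi$ |
| $\mathrm{III}_l$ | $e^l_\xi$ | $\eta\ne\bar\xi$ or $l\le j'$ |

The given splitting is $\mathrm I_1$ or appears in the table. In either case, $\eta\ne\bar\xi$ or $l\le j+1$. Since $j+1<n$, the table shows that every critical splitting of these four worlds has a completion in $R_{j+1}$.

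(2) A triple in $R_j\setminus R_0$ comes from (T5) with $\eta=\bar\xi$. Two of its three worlds carry a sequence as subscript, so at least one of $v,w$ does. Change the $m$-th bit of that one subscript. The world stays in its $\Gamma_m$-orbit, and the two sequences now agree at $m$. The new triple is in $R_0$.

(3) Each level is a symmetric frame. Given two triples of level $m$ as in the hypothesis of (B), choose $R_0$-triples representing them. Translate the second by an element of $\Gamma_m$, so that the shared condition is represented by the same world. Part (1), with $j=0$, gives the required triples in $R_1$. By part (2), these project to triples of the level.

(4) Use induction on sentences over $\Sigma_\omega[D]$. Only implication needs attention. An $R_0$-counterexample to $A\to B$ at $u$ is also an $R_j$-counterexample. Conversely, suppose $R_juvw$, $v\models A$ and $w\not\models B$. Choose $m$ such that $D_m$ contains the constants of $A$ and $B$, and take $v',w'$ from part (2). By Theorem 11, $v'\models A$ and $w'\not\models B$. ∎

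*Proof of Lemma 17.* Fix $\xi$ and put $\eta=\bar\xi$. By (T4), it suffices to establish the following three statements.

[$a_\xi\models\alpha$] If $f_X\models z_l$, then $\{a,c_l\}\notin X$, because $\mathrm{II}_l$ is critical. Thus $(a_\xi,f_X,c_l)\notin R_0$, and $a_\xi\models z_l\to r_l$. The second conjunct holds because $E\bar u\wedge F\bar u$ holds nowhere.

For the third conjunct, $E\bar u\to r_n$ holds vacuously if $\bar u$ is not a code. Let $\bar u$ be a code of $(i,\varepsilon)$. If $\varepsilon\ne\xi(i)$, then $(a_\xi,y_{i,\varepsilon},c_n)\notin R_0$, so $a_\xi\models E\bar u\to r_n$. If $\varepsilon=\xi(i)$, then every $b^0_\zeta$ satisfying $G\bar u$ has $\zeta\ne\bar\xi$. Hence $(a_\xi,b^0_\zeta,c_0)\notin R_0$, and $a_\xi\models G\bar u\to r_0$.

[$b^0_\eta\models\beta$] Suppose $R_0\,b^{l-1}_\eta\,h_l\,w$. Then $w$ is an auxiliary world satisfying $z_l$, or $l<n$ and $w=b^l_\eta$, or $l=n$ and $w=y_{i,\eta(i)}$ for some $i$. By downward induction, $b^0_\eta\models\Lambda_0[A]$ whenever $A$ holds at all the worlds $y_{i,\eta(i)}$.

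This applies to $\exists\bar xE\bar x$. It also applies to $F\bar u$, unless $\bar u$ is a code of some $(i,\eta(i))$. In that case $b^0_\eta\models G\bar u$.

[$c_0\not\models\theta_0$] We have $c_l\not\models r_l$, $h_l\models p_l$ and $R_0c_{l-1}h_lc_l$. Downward induction gives $c_l\not\models\theta_l$ for all $l$. ∎

*Proof of Lemma 18.* Suppose otherwise. Then, for arbitrarily large $n$, some reduct of $\mathfrak A_n$ makes the premises of the schema true and its conclusion untrue.

Consider the first-order language with a sort of worlds, a sort of individuals, a constant $0$, ternary relations $R_j$ for $j\in\omega$, and a relation $P(w,\bar x)$ for each letter of the schema. For a formula $A$ in those letters, let $A^j(w)$ express its satisfaction at $w$ in the symmetric frame given by $R_j$. Let $\Theta$ state that:

- each $R_j$ defines a symmetric frame, and $R_j\subseteq R_{j+1}$;
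- the implication in Lemma 16(1) holds for every $j$;
- $A^0$ and $A^j$ are equivalent, for all $A$ and $j$;
- with respect to $R_0$, the premises are true and the conclusion is not.

By Lemma 16(1), Lemma 16(4) and Proposition 2, each finite part of $\Theta$ holds in one of the reducts above. By compactness, $\Theta$ has a model.

In this model, $R=\bigcup_jR_j$ defines a KR-frame, because any two of its triples lie in a common $R_j$. By induction, satisfaction of $A$ with respect to $R$ is given by $A^0$. Indeed, an implication has a counterexample in $R$ iff it has one in some $R_j$, and by $\Theta$ this happens iff it has one in $R_0$. So the schema fails to preserve truth in a model on a KR-frame, contrary to soundness. ∎

## E Proofs for Section 6

*Proof of Lemma 22.* Order sentences by $A\le B$ iff $A\to B\in T$, and identify equivalent ones. We use Dunn's algebraization of R [5]: for a set $T$ with property 1 of Lemma 14, the quotient is a De Morgan monoid, and $A\in T$ iff $\mathbf t\le A$.

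Explicitly, the quotient is a distributive lattice with an order-reversing involution $\neg$ and a commutative monoid operation $\circ$ with unit $\mathbf t$, such that
$$x\le x\circ x,\qquad x\circ y\le z\iff x\le y\to z,\qquad y\to z=\neg(y\circ\neg z).$$
By property 3 and the quantifier axioms, $\forall xA$ is the infimum of its instances. Since RQ derives $\forall x(A\to B)\to(\exists xA\to B)$ for $x$ not free in $B$, the same property shows that $\exists xA$ is their supremum.

*Worlds.* Let $K$ be the set of classes of the sentences $Nc$. By property 4, $Nc\not\le Mc$. Together with (*Split*) and property 2, this shows that $Mc$ is the greatest element not above $Nc$. So, writing $a^-$ for the class of $Mc$ when $a$ is the class of $Nc$, we have for all elements $x$
$$a\not\le x\iff x\le a^-.\tag{1}$$
From (*Sep*) and properties 2 and 3 we obtain
$$x\not\le y\ \Longrightarrow\ a\le x\text{ and }a\not\le y\text{ for some }a\in K.\tag{2}$$

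*The unit is a world.* Since $\mathbf t\not\le\exists x(Nx\to Mx)$, (2) gives $o\in K$ with $o\le\mathbf t$ and $o\not\le a\to a^-$ for every $a\in K$. Thus $o\circ a\not\le a^-$, that is, $a\le o\circ a$. For $a\le\mathbf t$ this gives $a\le o$. By (2), $\mathbf t\le o$. Hence $\mathbf t=o\in K$.

*The star.* Put $a^*=\neg(a^-)$. Since $a^*\not\le\neg a$, there is $b\in K$ with $b\le a^*$ and $b\not\le\neg a$. Then $a\not\le\neg b$, so $\neg b\le a^-$ and $a^*\le b$. Hence $a^*=b\in K$. By (1),
$$a^*\le x\iff a\not\le\neg x.\tag{3}$$
Applying (3) twice gives $a^{**}=a$. It also follows from (3) that ${}^*$ reverses the order.

*The frame.* Define $Rabc$ iff $c\le a\circ b$, and let $O=\{a\in K\mid a\le\mathbf t\}$ and $0=\mathbf t$. Then $\sqsubseteq$ is the converse of $\le$. The closure conditions on $R$, together with $Raaa$ and $Rabc\Rightarrow Rbac$, follow from the monoid laws.

If $Rabc$, then $a\circ b\not\le c^-$, so $b\not\le a\to c^-=\neg(a\circ c^*)$. By (3), $b^*\le a\circ c^*$, which is $Rac^*b^*$.

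If $Rabc$ and $Rcde$, then $e\le a\circ(b\circ d)$, so $b\circ d\not\le a\to e^-$. By (2), some $y\in K$ satisfies $y\le b\circ d$ and $a\circ y\not\le e^-$. This says $Rbdy$ and $Raye$. We therefore have a countable R-frame.

*Satisfaction.* Take $C$ as the domain, and let an atomic sentence $A$ hold at $a$ iff $a\le A$. We extend this equivalence to all sentences by induction.

The case of $\mathbf t$ is the definition of $O$. For $\wedge$ and $\forall$, use that they are infima. For $\vee$ and $\exists$, use that they are suprema, together with (1). For $\neg$, use (3).

For implication, suppose $a\le A\to B$, $Rabc$ and $b\le A$. Then $c\le a\circ b\le B$. Conversely, suppose $a\not\le A\to B$. Then $A\not\le a\to B$, so (2) gives $b\in K$ with $b\le A$ and $a\circ b\not\le B$. A second use of (2) gives $c\in K$ with $c\le a\circ b$ and $c\not\le B$. So $A\to B$ fails at $a$.

Finally, a sentence $A$ is true in this model iff $\mathbf t\le A$, that is, iff $A\in T$. ∎
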